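\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{opprob}[thm]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\overline{\mathcal F}_\lambda}
\newcommand{\LL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inc}{in}

\title{Arithmetic monodromy of isoresidual curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoresidual fibration, Gauss--Manin connection, Resonance arrangement, Arithmetic groups}

\begin{document}

\begin{abstract}
Meromorphic one-forms on $\mathbb{CP}^1$ with two zeros and prescribed residues are parametrized by curves, which vary in a family over the complement of the resonance arrangement. We determine the homological monodromy of this family up to finite index when the zeros have coprime orders $a,b\geq3$ with $a+b\geq10$, at least five poles are simple, and at most one is not. The monodromy group has finite index in $\Sp_{2g}(\ZZ)$, and the Gauss--Manin system of Chen, Gendron, Prado and Tahar has arithmetic monodromy. The proof starts from an explicit formula for the action of the monodromy on saddle connections.
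\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathcal H(\mu)$ be a stratum of meromorphic one-forms on $\mathbb{CP}^1$ with labeled zeros and $p$ labeled poles. Taking residues maps it to $\mathcal R_p=\{\lambda\in\CC^p\mid\sum\lambda_j=0\}$. This \emph{isoresidual fibration} is locally trivial away from the \emph{resonance arrangement} $\mathcal A_p$, where some proper partial sum of the residues vanishes \cite{CGPT,CMST}.

For one zero the fibers are finite. They were counted in \cite{GT,CP}, and Gendron and Tahar \cite{GT} found the monodromy groups for three poles. For two zeros, Chen, Gendron, Prado and Tahar \cite{CGPT} showed that the compactified fiber is a translation surface $(\FF,\omega_\lambda)$ and computed its singularities and its genus $g$. They introduced the Gauss--Manin system with fiber $H_1(\FF\setminus P_{\omega_\lambda},Z_{\omega_\lambda};\ZZ)$, where $P_{\omega_\lambda}$ and $Z_{\omega_\lambda}$ are the poles and zeros of $\omega_\lambda$. They obtained constraints on its monodromy and worked out one example, in which $g=0$. The problem of understanding this monodromy is raised again by Chen, Mullane, Salter and Tahar \cite{CMST}.

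The basic question about a monodromy group, going back to Griffiths and Schmid \cite{GS}, is whether it is \emph{arithmetic}, that is, of finite index in the integral points of its Zariski closure. This can fail \cite{DM,BT}. Classical positive results start from Picard--Lefschetz transformations \cite{AC,Be}. Others concern cyclic covers \cite{Ve,ST}, whose monodromy commutes with a deck group. In the isoresidual fibration many cycles vanish at once, and the main difficulty is to separate them.

\subsection{Main results}

We consider the signatures $\mu=(a,b,-c,[-1]^s)$, with $c\geq1$ and $c+s=a+b+2$, such that
\begin{equation}\label{eq:hyp}
\gcd(a,b)=1,\qquad a,b\geq3,\qquad a+b\geq10,\qquad s\geq5.
\end{equation}
The third condition excludes only the pairs $\{3,4\}$, $\{3,5\}$ and $\{4,5\}$. For $c=1$ all the poles are simple. The curves $\FF$ are connected \cite{CGPT}.

\begin{thm}\label{thm:main}
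Under \eqref{eq:hyp}, the image of
\[
\pi_1(\mathcal R_p\setminus\mathcal A_p)\longrightarrow\Sp\big(H_1(\FF;\ZZ)\big)\cong\Sp_{2g}(\ZZ)
\]
has finite index.
\end{thm}

For $\mathcal H(3,7,[-1]^{12})$, the genus formula of \cite{CGPT} gives $g=10\,659\,601$. In general, the proof shows that $g\geq\frac{(a+b-1)!}{(c-1)!}-2$. The number of poles need not grow with the orders of the zeros. Thus the single base $\mathcal R_6\setminus\mathcal A_6$ carries isoresidual families of unbounded genus with monodromy of finite index.

\begin{thm}\label{thm:GM}
Under \eqref{eq:hyp}, the monodromy group of the Gauss--Manin system $H_1(\FF\setminus P_{\omega_\lambda},Z_{\omega_\lambda};\ZZ)$ is arithmetic. The identity component of its Zariski closure is an extension of $\Sp_{2g}$ by a unipotent group.
\end{thm}

\begin{cor}\label{cor:jac}
Under \eqref{eq:hyp}, the monodromy surjects onto $\Sp_{2g}(\mathbb F_\ell)$ for all but finitely many primes $\ell$. For very general $\lambda$, the Jacobian of $\FF$ is simple and has endomorphism ring $\ZZ$.
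\end{cor}

Some restriction on $\mu$ is needed. The fibers can be disconnected \cite{CGPT}, and for $a=b$ the monodromy commutes with the involution exchanging the zeros. We do not claim that \eqref{eq:hyp} is optimal, and we do not treat strata with several poles of higher order.

We use the arithmeticity criterion of Singh and Venkataramana \cite{SV}. Producing unipotent elements by commutators is a standard part of that method, see also \cite{Ve,ST}. We also use a theorem of Liebeck and Saxl \cite{LS}, which depends on the classification of finite simple groups.

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:graph} computes the monodromy on saddle connections.
\item Section~\ref{sec:alt} finds alternating groups in the monodromy on zeros.
\item Section~\ref{sec:cycles} describes the cycles that vanish with one or two residues.
\item Section~\ref{sec:unip} constructs transvections, using three small residues.
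\item Section~\ref{sec:span} shows that the vanishing cycles generate the homology.
\item Section~\ref{sec:proofs} proves the main results.
\end{itemize}

\section{Isoresidual curves over positive residues}\label{sec:graph}

We assume \eqref{eq:hyp} throughout, and set $m=a+b+1$ and $n=a+b-1$. The zeros $z_1,z_2$ have orders $a,b$. The pole $q_0$ has order $c$, and the simple poles $q_1,\dots,q_s$ have residues $\lambda_1,\dots,\lambda_s$. A residue means the period of a small positive loop. We take as base point the contractible chamber $\lambda_1,\dots,\lambda_s>0$.

\subsection{The ribbon graph}

In this chamber the saddle connections of $\omega_\lambda$ are horizontal. They form a graph $G$ whose complement is a union of disks, each containing one pole \cite[Sections~2.3 and~4.6]{CGPT}. Hence $V=H_1(\FF;\QQ)$ is spanned by cycles of $G$. The decorated graphs of \cite{GT} and \cite[Section~8.3]{CGPT} give the following description of $G$.

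A vertex is a differential with one zero, of order $a+b$. The horizontal directions cut its neighborhood into $m$ upper and $m$ lower sectors. For $j\geq1$, the pole $q_j$ is a half-infinite cylinder occupying one upper sector. All other sectors belong to $q_0$. Reading the upper sectors counterclockwise identifies the vertices with the \emph{cyclic words} of length $m$ containing each \emph{letter} $1,\dots,s$ once, and $c-1$ identical \emph{blanks}. A \emph{symbol} is a letter or a blank.

Along an edge, exactly one cylinder $j\geq1$ touches both zeros. It is bounded by a saddle connection from $z_1$ to $z_2$ of length $t$ and one from $z_2$ to $z_1$ of length $\lambda_j-t$, and $\omega_\lambda=dt$. The upper sectors read $jA$ at $z_1$ and $jB$ at $z_2$, where the words $A,B$ have lengths $a,b$. We denote this \emph{$j$-edge} by $e=(j;A,B)$. It has period $\lambda_j$ and goes from $e^-=(jAB)$ to $e^+=(AjB)$. Exchanging the zeros replaces $(j;A,B)$ by $-(j;B,A)$.

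On cyclic words of any length, let $T_j$ exchange $j$ with the next symbol. A $j$-edge goes from $w$ to $T_j^aw$. Since $a$ is prime to $a+b$, the $j$-edges form disjoint circles $\delta^j_x$. They are indexed by the set $X_j$ of words with $j$ deleted.

Number the positions of a vertex by $\ZZ/m$. Splitting the zero along a short horizontal segment below the upper sector $k$ gives two horizontal rays of $\omega_\lambda$, one outgoing and one incoming. When $z_1$ is to the west, the other side of the segment faces the lower sector between $k+a$ and $k+a+1$. After a rotation by $\pi$ it faces the upper sector $k+a+1$. So the counterclockwise order of the rays is obtained by placing, on $\mathbb R/m\ZZ$,
\begin{equation}\label{eq:rays}
\text{the outgoing ray of $k$ at }k,\qquad\text{the incoming ray of $k$ at }k-a-\tfrac12.
\end{equation}

\subsection{Monodromy around $\lambda_j=0$}

We also write $T_j$ for the monodromy of the loop along which $\lambda_j$ becomes small and turns once counterclockwise, the change being compensated at $q_0$.

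Let $e=(i;A,B)$ with $i\neq j$. Define $R_je$ by moving $j$ one place to the right in its word $A$ or $B$, or to the first place of that word if it is last. Let $\out_j(w)$ and $\inc_j(w)$ be the $j$-edges leaving and entering $w$.

\begin{prop}\label{prop:formula}
The monodromy $T_j$ acts on vertices by the move $T_j$, and it permutes the $j$-edges accordingly. For any other edge $e$, with $f=R_je$,
\[
T_je=\begin{cases}
f-\out_j(f^-)+\out_j(f^+)&\text{if $j$ is last in $A$},\\
f+\inc_j(f^-)-\inc_j(f^+)&\text{if $j$ is last in $B$},\\
f&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Suppose first that $q_j$ is close to a zero $z$ of order $h$ and far from the other singularities. Then $\lambda_j$ is a unit times $(q_j-z)^h$, so the loop turns $q_j$ around $z$ by $2\pi/h$. For $\lambda_j>0$, the rescaled local model is $\frac1{2\pi\mathrm i}\frac{u^h\,du}{u-1}$. In it, the ray $u>1$ is a vertical trajectory. It descends from the pole, crosses the boundary of the cylinder, and meets no other horizontal separatrix. Thus $q_j$ lies on the bisector of that lower sector of the limit zero in which the letter $j$ is inserted, and the other separatrices are homotopic to straight rays. The loop therefore carries $q_j$ across one upper sector. Taking $h=a+b$ gives the action on vertices. The $j$-edges are the shortest saddle connections along the loop, so they persist and are permuted.

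Now let $e=(i;A,B)$ with $j\in A$. Fix a small $\eta>0$ and take $|\lambda_j|\ll\eta$. Transport the part $\eta\leq t\leq\lambda_i-\eta$ of $e$, keeping the analytic continuation of $t$ constant. By the case $h=a$, it arrives on $f$. If $j$ is not last in $A$, the parameter on $f$ is $t$. If $j$ is last, then $q_j$ crosses the sector $i$. The new saddle connection from $z_1$ to $z_2$ is then the transported one plus a positive loop around $q_j$, so the parameter on $f$ is $t+\lambda_j$.

It remains to transport the two ends of $e$. There $z_1,z_2$ are both close to $q_j$, which we put at $0$. The functions $z_1,z_2$ and $(\lambda_k)_{k\neq0,j}$ are local coordinates near this collision, and $\lambda_j$ is a unit times $z_1^az_2^b$. So each end is transported inside a Milnor fiber of $z_1^az_2^b$. This is an annulus, and it retracts onto the circle $\delta^j_x$ that it contains, since the period of that circle is nonzero. The period of the transported end is continuous and congruent to $\eta$ modulo $\lambda_j\ZZ$, so it remains $\eta$. Hence $T_je$ is $f$, preceded and followed by paths of $j$-edges. Their periods are $-\lambda_j$ and $\lambda_j$ if $j$ is last, and zero otherwise. These periods determine the paths. The case $j\in B$ follows by exchanging the zeros.
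\end{proof}

\begin{lem}\label{lem:flat}
Let $I$ consist of one or two letters, and let $j\notin I$. Some monodromy element acts on the subgraph of edges with labels in $I$ by an automorphism that preserves labels and orientations, and induces $T_j$ on the words with $I$ deleted. On vertices, this automorphism commutes with $T_i$ for $i\in I$.
\end{lem}

\begin{proof}
Follow the loop defining $T_j$, keeping the $\lambda_i$ for $i\in I$ equal, positive, and much smaller than $|\lambda_j|$. Periods of saddle connections of $\omega_\lambda$ are partial sums of residues \cite[Theorem~1.2]{CGPT}. So the edges with labels in $I$ are shortest saddle connections, and they persist. Each vertex stays close to a differential with the poles of $I$ removed, on which the loop acts by $T_j$ as above. Finally, on vertices $T_i$ is a power of the map $T_i^a$ given by the $i$-edges.
\end{proof}

\subsection{Unipotent elements}

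Let $\Gamma$ be the group generated by the $T_j$ and the elements of Lemma~\ref{lem:flat}. We use the same letter for its image in $\Sp(V)$. All our constructions can be repeated after renaming the letters.

We identify $\Sym^2V$ with $\mathfrak{sp}(V)$, so that $u^2$ is the map $z\mapsto\langle z,u\rangle u$. Set
\[
\LL=\{N\in\Sym^2V\mid N\circ N=0\text{ and }1+kN\in\Gamma\text{ for some integer }k\geq1\}.
\]
This set is $\Gamma$-invariant. If $E\subset V$ is isotropic, then $\LL\cap\Sym^2E$ is a $\QQ$-vector space.

\begin{lem}\label{lem:comm}
Let the vectors $u_i,v_i$ span an isotropic subspace. Suppose that $N=\sum u_iv_i$ and $N'$ belong to $\LL$, and that $N'u_i=0$ for all $i$. Then $\sum_{i,j}\langle v_i,N'v_j\rangle u_iu_j\in\LL$.
\end{lem}

\begin{proof}
After scaling, $1+N$ and $\gamma=1+N'$ lie in $\Gamma$. Put $N''=\gamma N\gamma^{-1}=\sum u_i\,\gamma v_i$. Both $N$ and $N''$ kill the $u_i$, and a product of two of them has image in the span of the $u_i$. So the commutator of $1+N$ and $1+N''$ is
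\[
1+NN''-N''N=1-\tfrac12\sum_{i,j}\langle v_i,N'v_j\rangle u_iu_j.\qedhere
\]
\end{proof}

\section{The action on cyclic words}\label{sec:alt}

We use \cite[Theorem~2]{LS}: if a primitive permutation group has a nontrivial element moving less than a third of the points, then it lies between $\Alt(M)^r$ and $\mathfrak S_M\wr\mathfrak S_r$, with $M\geq5$. Here the action is the product action on $\Delta^r$, where $\Delta$ is the set of $k$-subsets of $\{1,\dots,M\}$ and $1\leq k\leq M/2$.

\begin{lem}\label{lem:alt}
Consider the cyclic words of length $\ell\geq9$ with a given set of at least three letters. They form one or two \emph{parity classes}, such that the group generated by the $T_j$ contains the product of the alternating groups of the classes. If there are two classes, then $\ell$ is odd and every $T_j$ exchanges them.
\end{lem}

\begin{proof}
Fix letters $i\neq j$. The distance $d\in\{1,\dots,\ell-1\}$ from $j$ to $i$ divides the words into \emph{rows}. Let $\tau_{ij}$ advance both letters by one gap of the remaining word. It preserves the rows, and all its cycles have length $\ell-2$. The move $T_i$ commutes with $\tau_{ij}$ and permutes the rows cyclically. The product $T_iT_j$ is the identity on row $1$ and equals $\tau_{ij}$ elsewhere. Conjugating it gives elements $\rho_d$ equal to the identity on row $d$ and to $\tau_{ij}$ elsewhere.

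The $\rho_d$, for all pairs of letters, generate the group $H$ of even words in the $T_j^{\pm1}$. We define the classes to be its orbits. The $T_j$ generate a transitive group and $T_j^{\ell-1}=1$, so the last assertion follows. The group $H$ is also generated by the elements $\rho_d\rho_{d'}^{-1}$, since their product over $d'\neq d$ is $\rho_d$. The support of such an element consists of two rows.

The action on a class $O$ is primitive. Indeed, a block with two points meets two rows for some pair $\{i,j\}$. Each $\rho_d$ fixing a point of the block preserves the block, so the block is $\tau_{ij}$-invariant. It then meets several rows for every pair sharing one letter with $\{i,j\}$. Repeating the argument, it is invariant under all the $\tau$'s, hence under $H$.

For each pair, at least $\ell-2\geq7$ rows meet $O$. So some nontrivial element moves at most $2/7$ of $O$, and $O=\Delta^r$ as above. An element outside $\mathfrak S_M^r$ fixes at most a fraction $1/|\Delta|$ of the points, while every nontrivial element moves at least $2/|\Delta|$. Hence two nontrivial elements with disjoint supports lie in $\mathfrak S_M^r$, and then in a single common factor. Their existence forces $k=1$, because for $k\geq2$ some $k$-subset splits any two given pairs.

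For a fixed pair of letters, disjointness of supports connects all the $\rho_d\rho_{d'}^{-1}$, so they lie in one factor. For two pairs sharing a letter, the elements of one do not preserve the supports of the other, so the factors agree. By transitivity $r=1$. Thus $H$ induces at least $\Alt(O)$.

Suppose that there are two classes. If the kernel on one class is nontrivial, it contains the alternating group of the other, and conjugating by $T_j$ finishes the proof. Otherwise $H$ is alternating or symmetric of degree greater than $6$, and its two actions are equivalent. Two distinct words then have the same stabilizer. This is impossible, since some $\rho_d$ fixes one and moves the other.
\end{proof}

\section{Vanishing cycles}\label{sec:cycles}

Let $C$ be a simple closed path of $G$ and $z$ a cycle. Then $\langle C,z\rangle$ is the net flow of $z$ into $C$ through the half-edges on its right. It is also minus the net flow through those on its left.

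\subsection{One letter}

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item The element $N_j=\sum_x(\delta^j_x)^2$ belongs to $\LL$.
\item The sum of the $\delta^j_x$ over a parity class of $X_j$ is zero in $V$.
\item For $i\neq j$, each $\delta^i_{x'}$ pairs nontrivially with some $\delta^j_x$ in each parity class.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rays}, an edge $(i;A,B)$ meets the circles $\delta^j$ on the right if $j\in A$ and on the left if $j\in B$. It joins $\delta^j_x$ to $\delta^j_{x''}$, where $x''=T_i^{a-1}x$ or $x''=T_i^ax$ respectively.

By Proposition~\ref{prop:formula}, $T_j^{ab(a+b)}$ adds $\delta^j_{x''}-\delta^j_x$ to this edge, with multiplicity $b$ or $-a$ respectively. So it acts on $V$ as $1-(a+b)N_j$, which proves (1). One of $a-1$ and $a$ is even, so the edges on one side stay within a parity class. This proves (2).

For (3), the circle $\delta^i_{x'}$ has $a$ edges with $j\in A$. They start on $a$ consecutive elements of a $T_i$-orbit $\ZZ/n\subset X_j$, say $0,\dots,a-1$, and end on $a-1,\dots,2a-2$. The net flow is nonzero at the two consecutive elements $a$ and $a+1$.
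\end{proof}

\subsection{Two letters}

Let $Y$ be the set of words with $1$ and $2$ deleted. They have length $n$. If $Y$ has two parity classes, then $a$ and $b$ are odd.

The $1$-edges and $2$-edges will be called \emph{local}. Over $y\in Y$ they form a graph $G_y$ with vertices $(d,v)$. Here $d\in\{1,\dots,a+b\}$ is the distance from $2$ to $1$, and $v\in\ZZ/n$ is the gap of $y$ containing $2$. Its edges are
\begin{align*}
\alpha_r(v)&:(r,v)\to(b+r,v+a-1),&\alpha'_r(v)&:(b+r,v)\to(r,v)&&(1\leq r\leq a),\\
\beta_r(v)&:(a+r,v)\to(r,v+a),&\beta'_r(v)&:(r,v)\to(a+r,v)&&(1\leq r\leq b).
\end{align*}
The primed edges have label $1$. The edges $\alpha_r$ and $\beta_r$ have label $2$, with the letter $1$ in place $r$ of $A$ and of $B$ respectively.

Let $\tau$ be the automorphism $v\mapsto v+1$. By Proposition~\ref{prop:formula}, $T_1$ raises the index $r$ by one, while $T_2$ lowers it by one and applies $\tau$. The exceptions are
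\begin{equation}\label{eq:local}
\begin{aligned}
T_1\alpha_a&=\alpha_1-\beta'_1+\tau^{a-1}\alpha'_1,\quad&T_1\alpha'_a&=\beta'_1,\\
T_1\beta_b&=\beta_1+\beta'_1-\tau^a\alpha'_1,&T_1\beta'_b&=\alpha'_1,\\
T_2\alpha'_1&=\tau^{1-a}(\alpha'_a+\alpha_a-\beta_b),\quad&T_2\alpha_1&=\beta_b,\\
T_2\beta'_1&=\tau^a\beta'_b+\beta_b-\tau\alpha_a,&T_2\beta_1&=\tau\alpha_a.
\end{aligned}
\end{equation}
Define cycles, with $r$ read modulo $a$ and $b$ respectively, by
\[
\sA_r(y)=\sum_v\big(\alpha_r(v)+\alpha'_r(v)\big),\qquad\sB_r(y)=\sum_v\big(\beta_r(v)+\beta'_r(v)\big).
\]
They are disjoint unions of $g_A=\gcd(n,a-1)$ and $g_B=\gcd(n,b-1)$ simple closed paths, called their \emph{components}. By \eqref{eq:local}, $T_1$ takes the components of index $r$ to those of index $r+1$.

An automorphism from Lemma~\ref{lem:flat} with $I=\{1,2\}$ preserves $d$. Indeed, it commutes with $T_1$, and $\{d=1\}$ is the fixed set of $T_1T_2$. So it acts on the $\sA_r(y)$ and $\sB_r(y)$ through its action on $y$.

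A nonlocal edge $(i;A,B)$ has \emph{type} $(A,r)$ if $1,2\in A$ and the distance from $2$ to $1$ in the cyclic word $(iA)$ is $r$. Type $(B,r)$ is defined in the same way. The other nonlocal edges are \emph{mixed}.

\begin{lem}\label{lem:flux}
The half-edges on the right of the $\sA_r(y)$ are exactly the ends of the edges of type $(A,r)$. Those on the left of the $\sB_r(y)$ are exactly the ends of the edges of type $(B,r)$. Consequently, for each parity class $Y_0$, we have in $V$
\begin{equation}\label{eq:null}
\sum_{y\in Y}\sA_r(y)=0,\qquad\sum_{y\in Y_0}\sum_r\sA_r(y)=\sum_{y\in Y_0}\ \sum_{\delta^1_x\subset G_y}\delta^1_x.
\end{equation}
\end{lem}

\begin{proof}
At the vertex $(r,v)$, put $2$ in position $0$ and $1$ in position $r$. By \eqref{eq:rays}, $\sA_r$ enters at $r-a-\frac12$ and leaves at $0$. On its right are the outgoing rays of $r-a,\dots,-1$ and the incoming rays of $r+1,\dots,a$. These are the rays whose word $A$ contains $2$ and, $r$ places later, $1$.

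Similarly, $\sB_r$ enters at $b+\frac12$ and leaves at $r$. On its left are the outgoing rays of $r+1,\dots,b$ and the incoming rays of $r-b,\dots,-1$. They have the same description with $B$. At the other vertices of these cycles, exchange the letters $1$ and $2$.

The first identity follows, since each edge is counted at both ends with opposite signs. The difference of the two sides of the second identity measures the net flow into $\bigcup_{y\in Y_0}G_y$ along edges with $1\in A$ and $2\in B$. Such an $i$-edge joins $y$ to $T_i^{a-1}y$, which lies in the same class.
\end{proof}

\section{Transvections in the monodromy group}\label{sec:unip}

Since $ab>2n$, the integers $a$ and $b$ do not both divide $2n$. Exchanging the zeros if necessary, we assume from now on that $a\nmid2n$.

\subsection{Commuting unipotent elements}

Put $w_A=g_A/(a-1)$ and $w_B=g_B/(b-1)$. With $C$ running over components, set
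\[
Q_l=\sum_y\Big(\sA_l(y)^2+w_A\sum_{C\subset\sA_l(y)}C^2\Big),\qquad f_l(y)=\sA_l(y)-\sA_{l+n}(y).
\]

\begin{prop}\label{prop:Delta}
Every rational linear combination of the elements
\[
\Delta_{k,l}=Q_l-Q_{l+n}-2\sum_y\sB_k(y)f_l(y)\qquad(k\in\ZZ/b,\ l\in\ZZ/a)
\]
belongs to $\LL$.
\end{prop}

\begin{proof}
Let $P=T_1T_2$ and $R=R_1R_2$. On vertices, $P$ is the identity if $d=1$ and is $\tau$ otherwise. It equals $\tau$ on local edges of index $r\geq2$. By \eqref{eq:local}, it fixes $\xi=\alpha_1+\tau^{a-1}\alpha'_1$ and $\xi'=\beta_1+\beta'_1$, and
\[
P\alpha'_1=\tau\alpha'_1+\tau^{1-a}(\xi-\xi'),\qquad P\beta'_1=\tau\beta'_1+\xi'-\tau\xi.
\]
Let the linear map $\epsilon$ send each vertex $(1,v)$ of $G_y$ to $\sA_1(y)-\sB_1(y)$, and all other vertices to zero. These formulas give $P^n=1+\epsilon\partial$ on local chains.

Take $M$ divisible by $n$, $ab$, $a-1$ and $b-1$. On all chains, define
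\[
\mathcal N=\tfrac nM(P^M-1)-\epsilon\partial.
\]
This operator commutes with $P$ and kills local chains. We evaluate it on the other edges.

If $e$ has type $(A,1)$ or $(B,1)$, then $Pe=e$. So $\mathcal Ne=\epsilon(e^-)-\epsilon(e^+)$.

Let $e=(i;A,B)$ have type $(A,r)$ with $r\geq2$. Then $R$ advances both letters by one gap in $(iA)$. In $a-1$ steps it returns to $e$, each letter having passed $i$ once. The correction terms of $T_1$ are edges $\alpha'_r$. Those of $T_2$ are edges $\alpha_{r-1}$, which $T_1$ then sends to edges $\alpha_r$. So under $P^M$ each end of $e$ traces a closed walk of length $2M/(a-1)$ in $\sA_r$. A component has $2n/g_A$ edges, hence
\[
\mathcal Ne=w_A(C^+-C^-),
\]
where $C^\pm$ is the component of $\sA_r$ through $e^\pm$. For type $(B,r)$ with $r\geq2$, the same argument gives $\mathcal Ne=-w_B(C^+-C^-)$, with components of $\sB_r$.

Let $e$ be mixed. Then $R^Me=e$, so $\mathcal Ne$ is a local cycle, and $\mathcal N(R^ne)=P^n\mathcal Ne=\mathcal Ne$. On the orbit of $e$, the moves $R_1,R_2$ commute and have coprime orders. So $R_1$ is a power of $R$ there, and $\mathcal N(R_1^ne)=\mathcal Ne$.

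By Lemma~\ref{lem:flux}, the operator $\frac nM(P^M-1)$ on $V$ is therefore
\[
N=D-K+N_{\mathrm{mix}}.
\]
Here
\[
D=\sum_y\Big(\big(\sA_1(y)-\sB_1(y)\big)^2+w_A\sum_{C\subset\sA_1(y)}C^2+w_B\sum_{C\subset\sB_1(y)}C^2\Big),
\]
$K$ is the weighted sum of the $C^2$ over all components of all indices, and $N_{\mathrm{mix}}$ is the contribution of the mixed edges. The operator $K$ commutes with $T_1$, and $N_{\mathrm{mix}}T_1^n=N_{\mathrm{mix}}$.

Let $L\subset V$ be the span of the local cycles. Then $N(V)\subset L$ and $N(L)=0$. So $N\in\LL\cap\Sym^2E$, where $E=L\cap L^\perp$ is isotropic and $T_1$-invariant. It follows that $N_{\mathrm{mix}}\in\mathfrak{sp}(V)$, and taking adjoints shows that it commutes with $T_1^n$.

Choose $h\equiv1\pmod a$ with $h\equiv0\pmod b$. Then
\[
N-T_1^{hn}NT_1^{-hn}=D-T_1^{hn}DT_1^{-hn}=\Delta_{1,1}.
\]
Conjugating by powers of $T_1$ shows that every $\Delta_{k,l}$ lies in the vector space $\LL\cap\Sym^2E$.
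\end{proof}

\subsection{Intersections for three letters}

Write $Y'$, $\sA'$, $\sB'$, $Q'$, $\Delta'$ for the objects attached to the pair $(1,3)$. A bar denotes the word with $1,2,3$ all deleted. There are at least seven such words. Each fiber of $y\mapsto\bar y$ is a $T_3$-orbit of size $n-1\geq8$, so it has at least four points in each parity class.

\begin{lem}\label{lem:pair}
\begin{enumerate}
\item Local cycles over $y\in Y$ and $y'\in Y'$ are orthogonal unless $\bar y=\bar y'$. The cycles $\sA_r$ are orthogonal to all components of the $\sB'_k$, and the $\sB_r$ to all components of the $\sA'_l$.
\item For the pair $(1,3)$, the cycle $\sA_r(y)$ has no edge of type $(A,r)$, and exactly one of each type $(A,l)$ with $l\neq r$. This edge joins distinct words $y'$ and $T_2^{a-2}y'$. For fixed $y$ and $l$, different $r$ give different $y'$. The same holds for $\sB_r(y)$ and the types $(B,l)$, with $T_2^a$ in place of $T_2^{a-2}$.
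\item The number $\langle\sB_r(y),\sum_k\sB'_k(y')\rangle$ does not depend on $r$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:flux} to the pair $(1,3)$, so only the $2$-edges of $\sA_r$ and $\sB_r$ contribute. They have $1\in A$ and $1\in B$ respectively. This proves (1).

Along the $2$-edges of $\sA_r(y)$, the letter $1$ stays in place $r$ of $A$, and $3$ takes every other place of $AB$ once. When $3\in A$, the letter $2$ jumps over $a-2$ symbols of $\bar y$, which has length $a+b-2$. For type $(A,l)$, the place of $3$ in $A\setminus\{1\}$ is congruent to $r-l$ modulo $a$. This proves (2) for $\sA_r$, and the proof for $\sB_r$ is the same.

Finally, after deleting $1$, the $2$-edges of $\sB_r(y)$ with $3\in B$ do not depend on $r$. This proves (3).
\end{proof}

\subsection{Separating the cycles}

Set $u(y)=\sB_1(y)-\sB_2(y)$.

\begin{prop}\label{prop:trans}
If $y_1,y_2$ lie in the same parity class, then $(u(y_1)-u(y_2))^2\in\LL$. These vectors span an isotropic subspace of dimension at least two.
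\end{prop}

\begin{proof}
\emph{Step 1: a sparse quadratic form.}
Let $h(y)=\sum_kh_k\sB_k(y)$, where the $h_k$ are rational and $\sum h_k=0$. By Proposition~\ref{prop:Delta}, $\LL$ contains $\sum_yh(y)f_0(y)$ and $N'=\sum_k\Delta'_{k,n}$. By Lemma~\ref{lem:pair}(1) and (3), $N'h(y)=0$. So Lemma~\ref{lem:comm} gives
\begin{equation}\label{eq:Phi}
\sum_{y_1,y_2}\Phi(y_1,y_2)\,h(y_1)h(y_2)\in\LL,\qquad\Phi(y_1,y_2)=\langle f_0(y_1),(Q'_n-Q'_{2n})f_0(y_2)\rangle.
\end{equation}
The matrix $\Phi$ is symmetric, and $\Phi(y_1,y_2)=0$ unless $\bar y_1=\bar y_2$. Its rows sum to zero by \eqref{eq:null}.

We claim that its diagonal entries are nonzero. The indices $0,n,2n$ are distinct modulo $a$. By Lemma~\ref{lem:pair}(2), $f_0(y)$ has one edge of type $(A,n)$, so $\langle f_0(y),Q'_nf_0(y)\rangle=2(1+w_A)$. It has two edges of type $(A,2n)$, with opposite coefficients. Their starting points lie over different words of $Y'$, and so do their endpoints. Hence no cancellation occurs among the four ends, and $\langle f_0(y),Q'_{2n}f_0(y)\rangle\geq4(1+w_A)$. This proves the claim.

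It follows that $\Phi(y_1,y_3)\neq0$ for some $y_1\neq y_3$.

\emph{Step 2: elements of rank two.}
Let $Y_\alpha,Y_\beta$ be the parity classes of $y_1,y_3$; they may coincide. By Lemmas~\ref{lem:flat} and~\ref{lem:alt}, we may replace $\Phi$ in \eqref{eq:Phi} by any matrix in the span of its orbit under the product of the alternating groups. The product of the symmetric groups gives the same span. Indeed, the two groups have the same orbits on $Y^4$, so they generate the same algebra of operators on $\QQ^Y\otimes\QQ^Y$ by the double commutant theorem.

Choose $y_2\in Y_\alpha$ and $y_4\in Y_\beta$ with $\bar y_1,\bar y_2,\bar y_4$ distinct. Applying $(1-(y_1\,y_2))(1-(y_3\,y_4))$ to $\Phi$ gives
\begin{equation}\label{eq:rank2}
\big(h(y_1)-h(y_2)\big)\big(h(y_3)-h(y_4)\big)\in\LL.
\end{equation}
By conjugation, this holds for all distinct $y_1,y_2\in Y_\alpha$ and $y_3,y_4\in Y_\beta$. We use it for $h=u$. We also use its analog for the pair $(1,3)$, with classes $Y'_\alpha,Y'_\beta$, applied to $u'(y')=b\,\sB'_1(y')-\sum_k\sB'_k(y')$.

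\emph{Step 3: elements of rank one.}
By Lemma~\ref{lem:pair}, the function $y'\mapsto\langle u(y),u'(y')\rangle$ is nonzero at exactly two words, which differ by $T_2^a$. If there are two classes, then $a$ is odd and these words lie in different classes.

Choose $y_3,y_4\in Y_\beta$ with $\bar y_3\neq\bar y_4$, and put $v=u(y_3)-u(y_4)$. We can then find distinct $y'_1\in Y'_\alpha$ and $y'_3\in Y'_\beta$ such that $u'(y'_1)$ and $u'(y'_3)$ both pair nontrivially with $v$. Take distinct $y'_2\in Y'_\alpha$ and $y'_4\in Y'_\beta$ over a third barred word, and distinct $y_1,y_2\in Y_\alpha$ over a fourth. Then
\[
N''=\big(u'(y'_1)-u'(y'_2)\big)\big(u'(y'_3)-u'(y'_4)\big)\in\LL
\]
kills $u(y_1)-u(y_2)$, and $\langle v,N''v\rangle\neq0$. By \eqref{eq:rank2} and Lemma~\ref{lem:comm}, $(u(y_1)-u(y_2))^2\in\LL$. Conjugation gives all pairs in either class.

The $u(y)$ lie in disjoint graphs, so they are mutually orthogonal. The differences within $Y_\beta$ span a quotient of the standard representation of $\Alt(Y_\beta)$. This quotient contains $v\neq0$, so it has dimension $|Y_\beta|-1$.
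\end{proof}

\section{The span of the vanishing cycles}\label{sec:span}

\begin{prop}\label{prop:span}
The $\Gamma$-orbits of the cycles $\delta^j_x$ span $V$.
\end{prop}

Let $U\subset H^1(\FF;\CC)$ be the annihilator of these orbits. Let $\widetilde U$ be the space of cochains on $G$ that represent a class of $U$ and vanish on all $1$-edges. Every class of $U$ has such a representative, and $T_1$ acts on $\widetilde U$ by $\phi\mapsto\phi\circ R_1$.

Write $X=X_1$. For $j\geq2$ and $x\in X$, let $\alpha^j_r(x)$ and $\beta^j_r(x)$ be the $j$-edges starting over $x$ that have $1$ in place $r$ of $A$ and of $B$ respectively. By \eqref{eq:local}, modulo $1$-edges,
\[
T_2\delta^1=\tau^{1-a}\big((1-\tau^a)\alpha_a-(1-\tau^{a-1})\beta_b\big).
\]
Apply powers of $T_1$, use $\gcd(a,b)=1$, and replace $2$ by $j$. For $\phi\in\widetilde U$ and all $r,r'$, we obtain
\begin{equation}\label{eq:root}
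\phi\big(\alpha^j_r(x)\big)-\phi\big(\alpha^j_r(T_j^ax)\big)=\phi\big(\beta^j_{r'}(x)\big)-\phi\big(\beta^j_{r'}(T_j^{a-1}x)\big).
\end{equation}

\subsection{Nontrivial eigenvalues}

\begin{lem}\label{lem:eigen}
The operator $T_1$ acts trivially on $\widetilde U$.
\end{lem}

\begin{proof}
Let $\widetilde U_\zeta$ be the eigenspace for some $\zeta\neq1$. The move $R_1$ has order $a$ on edges with $1\in A$ and order $b$ on those with $1\in B$. So the elements of $\widetilde U_\zeta$ are supported on only one of these two sets. This proof does not use $a\nmid2n$, so we may assume that it is the first. For $\phi\in\widetilde U_\zeta$, write
\[
\phi(\alpha^j_r(x))=\zeta^rk_j(x).
\]
By \eqref{eq:root}, $k_j\circ T_j^a=k_j$. Let $\mathcal K_j$ be the space of all the functions $k_j$ so obtained.

We read $x\in X$ as a word in places $1,\dots,n$, starting after $j$. For a letter $i\neq1,j$, let $S_i$ exchange $i$ with the symbol in the next place modulo $n$. It equals $T_i$ unless $i$ is in place $n$. The move $T_j$ rotates the places, so it commutes with $S_i$, and $S_i^{n-1}=T_j$.

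Let $\psi$ be the function on vertices that equals $k_2(T_2x)$ at the vertex over $x$ with $d=1$, and vanishes when $d\neq1$. By \eqref{eq:local}, $\phi'=\phi\circ T_2-d\psi$ lies in $\widetilde U$. If $e$ is a $3$-edge in which $2$ is not last in its word, then
\begin{equation}\label{eq:phiprime}
\phi'(e)=\phi(R_2e)-d\psi(e),
\end{equation}
and $d\psi(e)=0$ unless $A$ or $B$ contains the consecutive letters $21$. When we apply this formula, places are counted after $3$.

\emph{Step 1: $\mathcal K_j$ is invariant under the $S_i$.}
Suppose that $2$ is in one of the places $a,\dots,n-1$ of $x$. Then \eqref{eq:phiprime} gives
\begin{equation}\label{eq:generic}
\phi'(\alpha^3_r(x))=\zeta^rk_3(S_2x)\qquad\text{for all }r.
\end{equation}
These $b-1$ places meet every class modulo $\gcd(a,n)=\gcd(a,b-1)$. By periodicity, the function in $\mathcal K_3$ attached to the $\zeta$-component of $\phi'$ is $k_3\circ S_2$. Renaming the letters proves the assertion. In particular $\mathcal K_j$ is $T_j$-invariant.

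\emph{Step 2: an element of $\mathcal K_2$ that vanishes on one fiber of $X\to Y$ is zero.}
Take $x$ with $2$ in place $a+1$. Choose $\tilde x$ in its $T_3^{a-1}$-orbit with $2$ in one of the first $a-1$ places. By \eqref{eq:phiprime}, $\phi'$ vanishes on all the $\beta^3_r(\tilde x)$ and on $\beta^3_3(x)$. By \eqref{eq:root}, it therefore vanishes on $\beta^3_2(x)$, so $d\psi(\beta^3_2(x))=0$.

Thus $k_2(T_2x)=k_2(T_2T_3^ax)$ for every $k_2\in\mathcal K_2$. Let $y$ be the image of $x$ in $Y$. By $T_2$-invariance, a function of $\mathcal K_2$ vanishing over $y$ also vanishes over $T_3^ay\neq y$. If there are two parity classes, these two words lie in different ones.

The automorphisms of Lemma~\ref{lem:flat} for $I=\{1,2\}$ preserve $\mathcal K_2$, as one sees by pulling back $\phi$ and taking the $\zeta$-component. By Lemma~\ref{lem:alt}, vanishing propagates from any fiber to all the others.

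\emph{Step 3: the form of $k_j$.}
For distinct letters $i,i'\geq3$, the product $S_iS_{i'}$ fixes pointwise the fibers over the words $y$ containing the consecutive letters $i'i$. By Steps 1 and 2, it acts trivially on $\mathcal K_2$. There are at least three such letters, so all the $S_i$ act on $\mathcal K_2$ by one involution. They generate a transitive group on $X$. The same holds with any $j$ in place of $2$, so
\[
k_j=\kappa_j+\kappa'_j\sigma_j.
\]
Here $\kappa_j,\kappa'_j$ are constants, and $\sigma_j\colon X\to\{\pm1\}$ changes sign under every $S_i$. If no such function exists, we put $\kappa'_j=0$. We have $\sigma_j\circ T_j=(-1)^{n-1}\sigma_j$. If $\kappa'_j\neq0$, periodicity forces $a(a+b)$ to be even, so $b$ is odd.

\emph{Step 4: the constants vanish.}
Take $x$ with $2$ in place $1$. Choose $\tilde x$ in its $T_3^a$-orbit to which \eqref{eq:generic} applies, so that $\phi'(\alpha^3_r(\tilde x))=\zeta^rk_3(T_2x)$. By \eqref{eq:root}, the difference $\phi'(\alpha^3_r(x))-\phi'(\alpha^3_r(\tilde x))$ does not depend on $r$. By \eqref{eq:phiprime}, it vanishes for $r=3$. For $r=2$ we get
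\[
\zeta k_3(x)-\zeta^2k_3(T_2x)=k_2(T_2T_3^{a-1}x)-k_2(T_2x).
\]
Since $T_3x=T_2^{-1}x$, we have $\sigma_2(T_3^{a-1}x)=(-1)^{n-1+a-2}\sigma_2(x)=(-1)^b\sigma_2(x)$. The equation becomes
\[
\zeta(1-\zeta)\kappa_3+\zeta(1+\zeta)\kappa'_3\sigma_3(x)=-2\kappa'_2\sigma_2(T_2x).
\]
Choose $x$ in which $4$ does not immediately precede $3$. Replacing $x$ by $T_4x$ then changes the signs of both $\sigma_2$ and $\sigma_3$. Hence $\kappa_3=0$ and $|1+\zeta||\kappa'_3|=2|\kappa'_2|$. The same holds for every ordered pair of distinct letters other than $1$. As $|1+\zeta|<2$, all the constants vanish, and $\phi=0$.
\end{proof}

\subsection{Invariant classes}

\begin{lem}\label{lem:two}
Every class of $U$ vanishes on the cycles of $G$ that use at most two labels.
\end{lem}

\begin{proof}
It suffices to treat $G_y$. Let $\phi\in\widetilde U$. By Lemma~\ref{lem:eigen}, the functions $\phi_A(v)=\phi(\alpha_r(v))$ and $\phi_B(v)=\phi(\beta_r(v))$ do not depend on $r$. Let $\tau$ act on functions of $v$ by translation. Then \eqref{eq:root} reads $(\tau^a-1)\phi_A=(\tau^{a-1}-1)\phi_B$. No nontrivial character of $\ZZ/n$ kills both $a$ and $a-1$. So, by Fourier expansion, subtracting the coboundary of a function of $v$ makes $\phi_A$ and $\phi_B$ constant.

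Put $\kappa(y)=\phi(\sA_r(y))=n\phi_A$. Since $\phi(\delta^2_x)=0$, we have $a\phi_A+b\phi_B=0$. It remains to show that $\kappa=0$.

Identify $U$ with a subspace of $V\otimes\CC$ by the intersection form. Then
\[
\Delta_{k,0}\,\phi=\Big(1+\frac1{a-1}+\frac ab\Big)\sum_y\kappa(y)f_0(y).
\]
This vector lies in $U$, so it is fixed by $T_1$. The average of $f_0(y)$ under $T_1$ is zero. Hence $\sum_y\kappa(y)f_0(y)=0$.

Suppose that $\kappa$ is not constant on some parity class. Applying the alternating group of that class gives $f_0(y_1)=f_0(y_2)$ for all $y_1,y_2$ in it. This is false when $\bar y_1\neq\bar y_2$, because $\Phi(y_1,y_1)\neq0=\Phi(y_1,y_2)$. So $\kappa$ is constant on each class. By \eqref{eq:null}, its sum over each class is zero. Thus $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Let $\phi$ represent a class of $U$. Let $\theta(w,j)$ be its value on a path of $j$-edges from $w$ to $T_jw$. This is well defined, since $\phi(\delta^j_x)=0$. The value of $\phi$ on a $j$-edge is the sum of $a$ consecutive values of $\theta$. So it suffices to show that $\theta$ is exact on the graph of moves $w\to T_jw$. By Lemma~\ref{lem:two}, it vanishes on closed walks that use the moves of at most two letters.

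Read the vertices linearly, starting after $1$, and distinguish the blanks for a moment. The moves not involving $1$ are adjacent transpositions. Give the value zero to a transposition of two blanks. A transposition of two letters can be performed by either of them, with the same value. So $\theta$ defines a cochain on the Cayley graph of $\mathfrak S_{m-1}$.

Each Coxeter relation can be performed by moves of at most two letters and transpositions of blanks. Hence this cochain is exact. A permutation of the blanks changes a primitive by a constant, which is zero because the permutation has finite order. We may therefore assume that $\theta$ vanishes on all moves not involving $1$.

By the commutation squares, $\theta(w,1)$ now depends only on the symbol following $1$. If that symbol is a letter $j$, the value is zero because $\phi(\delta^j_x)=0$. Then $\phi(\delta^1_x)=0$ shows that it is also zero for a blank. So $\theta=0$ and $U=0$.
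\end{proof}

\section{Arithmeticity of the monodromy}\label{sec:proofs}

\subsection{Zariski density}

\begin{prop}\label{prop:dense}
The group $\Gamma$ is Zariski dense in $\Sp(V)$.
\end{prop}

\begin{proof}
Let $\mathcal T=\{v\in V\setminus\{0\}\mid v^2\in\LL\}$. This set is $\Gamma$-invariant. We first show that it spans $V$.

Take $x\in X_3$ containing the consecutive letters $21$. The circle $\delta^3_x$ has no edge of type $(B,2)$, and it has $b-1$ edges of type $(B,1)$. These start over $b-1$ consecutive elements of a $T_3$-orbit $\ZZ/(a+b-2)\subset Y$, and end over the translate of this interval by $a$. The two intervals differ, so $\langle u(y_1),\delta^3_x\rangle\neq0$ for some $y_1$.

Choose $y_2$ in the same class with $\bar y_2\neq\bar y_1$. By Proposition~\ref{prop:trans}, $v=u(y_1)-u(y_2)$ lies in $\mathcal T$. The span of $\mathcal T$ contains
\[
N_3v=\sum_{x'}\langle v,\delta^3_{x'}\rangle\,\delta^3_{x'}.
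\]
The coefficient at $x$ is nonzero, and the coefficients vanish over all barred words other than $\bar y_1,\bar y_2$. So they are not constant on the class of $x$. By Lemmas~\ref{lem:flat} and~\ref{lem:alt}, the span of $\mathcal T$ contains all differences of cycles $\delta^3$ within a class. By Lemma~\ref{lem:delta}(2), it contains every $\delta^3_{x'}$. The same holds for every letter, so $\mathcal T$ spans $V$ by Proposition~\ref{prop:span}.

Join two elements of $\mathcal T$ when they are not orthogonal. The spans $V_i$ of the connected components are mutually orthogonal and sum to $V$. Hence $V=\bigoplus V_i$, and $\Gamma$ permutes the summands. We show that there is only one.

A finite-index subgroup of $\Gamma$ preserves each $V_i$, so $N_j$ does too. Its image $W_j$, which is the span of the $\delta^j_x$, is therefore $\bigoplus_i(W_j\cap V_i)$. Let $\nu$ be the size of a parity class of $X_j$, so $\nu\geq9$. Let $H$ be the product of the alternating groups of the classes. By Lemma~\ref{lem:delta}, the $H$-module $W_j$ is the sum of one standard representation, of dimension $\nu-1$, for each class.

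The group $H$ permutes the nonzero spaces $W_j\cap V_i$. The size of an orbit divides the dimension of a submodule, so it divides $2\nu-2$. But a proper subgroup of $\Alt(\nu)$ of index less than $2\nu$ has index $\nu$, so this size is either $1$ or a multiple of $\nu$. It is therefore $1$. Thus the $\delta^j_x$ of one class lie in a single summand.

By Lemma~\ref{lem:delta}(3), all the $\delta^j_x$, for all $j$, lie in the same summand. Each generator of $\Gamma$ permutes the $\delta^j_x$ for some $j$, so it preserves this summand. By Proposition~\ref{prop:span}, the summand is $V$.

So $\mathcal T$ is connected. The Lie algebra of the Zariski closure of $\Gamma$ contains $v^2$ for all $v\in\mathcal T$. Taking brackets along a shortest path from $v$ to $v'$ shows that it contains $vv'$ for all $v,v'\in\mathcal T$. It is therefore $\Sym^2V$.
\end{proof}

Since $W_j$ is isotropic, we also obtain $g\geq|X_j|-2=\frac{(a+b-1)!}{(c-1)!}-2$.

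\subsection{Proof of Theorem~\ref{thm:main}}

We use \cite[Theorem~1.2]{SV}. Suppose that a Zariski dense subgroup of $\Sp_{2g}(\ZZ)$ contains three transvections $C_1,C_2,C_3$ whose directions span a three-dimensional, non-isotropic subspace $W$. Suppose also that their restrictions to $W$ generate a group containing a nontrivial element of the unipotent radical of $\Sp(W)$. Then the subgroup has finite index.

By Proposition~\ref{prop:trans}, $\mathcal T$ contains two independent orthogonal vectors $v_1,v_2$. By Proposition~\ref{prop:dense}, some $v_3$ in the orbit of $v_1$ is orthogonal to neither. Rescale so that $\langle v_3,v_1\rangle=\langle v_3,v_2\rangle$, and choose $k\geq1$ such that $C_i=1+kv_i^2$ lies in $\Gamma$ for $i=1,2,3$.

The span $W$ of the $v_i$ has dimension three, and its radical is spanned by $v_1-v_2$. On $W$,
\[
C_1C_2^{-1}z=z+k\langle z,v_1\rangle(v_1-v_2).
\]
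This is a nontrivial element of the unipotent radical. So $\Gamma$ has finite index in $\Sp_{2g}(\ZZ)$, and so does the full monodromy group. \qed

\subsection{The Gauss--Manin system}

\begin{proof}[Proof of Theorem~\ref{thm:GM}]
Let $\Lambda$ be the finite-index subgroup of the monodromy group that comes from loops fixing every zero and pole of $\omega_\lambda$. Filter the relative homology by the loops around the poles and by $H_1(\FF\setminus P_{\omega_\lambda})$. The middle graded piece is $H_1(\FF)$, and $\Lambda$ acts trivially on the other two. So the Zariski closure $\mathbf G$ of $\Lambda$ maps onto $\Sp_{2g}$ with unipotent kernel $\mathbf U$.

Let $\mathbf U'$ be the Zariski closure of $\Lambda\cap\mathbf U$, which is normal in $\mathbf G$. By Theorem~\ref{thm:main}, $\Lambda/(\Lambda\cap\mathbf U)$ has finite index in $\Sp_{2g}(\ZZ)$. Its image in $\mathbf G/\mathbf U'$ is Zariski dense. Since $g\geq2$, every finite-dimensional representation over $\QQ$ of such a group agrees on a finite-index subgroup with an algebraic representation of $\Sp_{2g}$ \cite[Section~16]{BMS}. Hence $\dim\mathbf G/\mathbf U'\leq\dim\Sp_{2g}$, and $\mathbf U'=\mathbf U$.

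A Zariski dense subgroup of $\mathbf U(\ZZ)$ has finite index in it. So $\Lambda$ has finite index in $\mathbf G(\ZZ)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jac}]
A finite-index subgroup of $\Sp_{2g}(\ZZ)$ contains a principal congruence subgroup \cite{BMS}, which gives the first assertion. For very general $\lambda$, each endomorphism of the Jacobian extends over a finite cover of a Zariski open subset of the base. It then commutes with a finite-index subgroup of the monodromy group, so it is a scalar.
\end{proof}

\begin{opprob}
Is there an integer $p_0$ such that the monodromy of the isoresidual curves is arithmetic for every stratum with two zeros and at least $p_0$ poles?
\end{opprob}

\begin{opprob}
Determine the index in Theorem~\ref{thm:main} and the unipotent group in Theorem~\ref{thm:GM}.
\end{opprob}

\end{document}
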